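# Interaction Dependence and Quantization of the Laughlin Pump in the Driven Falicov-Kimball Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the circularly driven Falicov-Kimball model on a honeycomb cylinder coupled to fermionic baths. Recent real-space Floquet dynamical mean field theory (DMFT) calculations found that the pumped charge falls with the interaction $U$ although edge modes persist. We treat this problem analytically, both in DMFT and in the two-dimensional lattice model itself. We prove that the pumped charge, defined through the circulating current and summed over sidebands, stays quantized while the bulk gap is open, with an error linear in the bath coupling. The edge contribution to the density-based measure used so far instead decays at $U\sim L^{-1/2}$, where $L$ is the circumference. We derive its scaling function, which is an arcsine in DMFT, and show that DMFT underestimates its initial decrease.

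**Keywords:** Floquet Topological Phases, Falicov-Kimball Model, Dynamical Mean-Field Theory, Laughlin Pump, Free Probability.

## I. Introduction

Periodic driving can produce chiral edge modes even when all Chern numbers vanish [1,2]. This anomalous phase has been realized with ultracold atoms [3], which raises the question of its stability against interactions.

Dutta, Roy Choudhury, Qin and Hofstetter [4] addressed this question for the Falicov-Kimball model using real-space Floquet DMFT (RFDMFT) [5,6]. Following Ref. [7], they extracted a pumped charge $P$ from the flux dependence of the density on an $8\times16$ cylinder. They found that $P$ decreases steadily with $U$, and attributed this to broadening of the edge modes. Their calculation leaves open the law of the decrease, its dependence on size and on the DMFT approximation, and whether any quantized pump survives. We address these questions here.

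Several ingredients are known. Neu and Speicher identified the static coherent potential approximation with an Anderson model of free random variables [8], and Theorem 1 is a Floquet-Keldysh version of their idea. Forward scattering gives the levels of a one-channel ring a Gaussian shift [9]. Ref. [10] observed that disorder moves the flux at which the density jumps. Bulk-edge correspondence is proved for closed disordered Floquet systems [11]. Summing over sidebands restores quantized conductance without interactions [12], and Kumari, Kulkarni and Dhar recently derived this for a cylinder at weak reservoir coupling [13].

Our main results are Theorems 2 and 3. Theorem 2 gives the interaction dependence of the edge pump for the full driven lattice. Theorem 3 proves the sideband sum rule with interactions, finite temperature and a bath on every site. Both hold with and without the DMFT approximation.

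Section II defines the model and Section III solves the RFDMFT equations. Sections IV and V treat the bulk and edge spectrum. Section VI analyzes $P$, Section VII proves quantization, and Section VIII concludes. The appendices contain the longer proofs.

## II. Model

We use the model of Ref. [4]. Sites are $i=(x,y)$, with $x\in\mathbb Z_L$ and rows $y=1,\dots,2M$. Both $L$ and $M$ are even, and $N_s=2LM$. The bonds are of three types:

1. $(x,2j)$ to $(x,2j+1)$;
2. $(x,2j-1)$ to $(x,2j)$;
3. $(x,2j-1)$ to $(x-1,2j)$.

The hopping matrix $h_0(t)$ has amplitude $-J_b(t)$ on bonds of type $b$, where

$$J_b(t)=J\exp\{B\cos[\Omega t+2\pi(b-1)/3]\},\qquad \tau=2\pi/\Omega .$$

We set $J=\hbar=k_B=1$. A flux $\theta$ multiplies each hop that raises $x$ by $e^{-i\theta/L}$. Fluxes differing by $2\pi$ are gauge equivalent.

The signs $s_i=2f_i^\dagger f_i-1$ of the immobile fermions are conserved. At chemical potential $U/2$ the itinerant fermions therefore have the Floquet Hamiltonian

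$$K=K_0+uS,\qquad K_0=h_0(t)-i\partial_t,\qquad S=\sum_i|i\rangle\langle i|\,s_i,\qquad u=U/2 .$$

We write $G(z)=(z-K)^{-1}$ and $\hat n$ for the photon number. The operators $\Pi$, $\chi_y$, $\chi$ and $\bar\chi$ project on photon sector zero, row $y$, the lower half $y\le M$ and the upper half. The derivative $K'=\partial_\theta K$ commutes with $\chi$, and $\|K'\|\le C/L$.

Let $\langle\cdot\rangle$ be the average over the $s_i$. We call this exact description the *lattice ensemble*. Unless stated otherwise, the signs are independent and unbiased. We put

$$\operatorname{Tr}X=\sum_{i,n}\langle X_{in,in}\rangle,$$

and denote the associated trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$.

Each site couples to a wide-band bath with damping $0<\Gamma\le1$, temperature $T\le1$ and Fermi function $f$. For each configuration the problem is quadratic. The Keldysh equation [5] then gives the period-averaged steady-state value of a one-body observable exactly:

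$$\overline X=\frac\Gamma\pi\int dE\,\operatorname{Tr}\big[X\,G\,f(E)\,\Pi\,G^\dagger\big],\qquad G=G(E+i\Gamma). \tag{1}$$

The spectral theorem gives

$$\frac\Gamma\pi\int dE\,\|G\Pi\|_2^2=N_s. \tag{2}$$

Positive constants $C,c$ may depend on the drive, on the gap $\delta$ defined below and on an upper bound for $|U|$. They do not depend on $L,M,\Gamma,T$ or $\theta$.

## III. Real-Space Floquet Dynamical Mean Field Theory

Let $\check g^{-1}$ be the triangular Keldysh matrix with diagonal blocks $\omega\pm i\Gamma-K_0$ and upper block $2i\Gamma F$, where $F=1-2f(\omega+\hat n\Omega)$. We measure the local self-energies $\Sigma_i$ from the Hartree value $U/2$. The lattice Green's function is $\check G=(\check g^{-1}-\sum_j\Sigma_j)^{-1}$.

The Weiss function $\mathcal G_i$ is the local Green's function with $\Sigma_i$ removed. At half filling the impurity solver of Ref. [4] returns

$$\tfrac12\sum_\pm(\mathcal G_i^{-1}\pm u)^{-1}=(\mathcal G_i^{-1}-u^2\mathcal G_i)^{-1}.$$

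One RFDMFT iteration is therefore

$$\Sigma_i\mapsto u^2\Big[\Big(\check g^{-1}-\sum_{j\ne i}\Sigma_j\Big)^{-1}\Big]_{ii}. \tag{3}$$

We call $\Sigma$ causal if it is bounded and triangular, with $\operatorname{Im}\Sigma^R\le0$ and $\Sigma^A=\Sigma^{R\dagger}$.

Consider the group generated by symbols $s_i$ with $s_i^2=1$ and no other relations. Let the $s_i$ act on its $\ell^2$ space by left multiplication, and let $\langle\cdot\rangle$ be the expectation in the identity element. This expectation is a faithful trace, so $\operatorname{Tr}$ remains cyclic. We call this the *free ensemble*. Adding the relations $s_is_j=s_js_i$ would give back the lattice ensemble.

**Theorem 1.** *For every $U\neq0$ and $\Gamma>0$, Eq. (3) has exactly one causal fixed point. From any causal start, $n$ iterations approach it with error $O(e^{-2\alpha n})$, where $\sinh\alpha=\Gamma/|U|$. Its observables are given by Eq. (1) in the free ensemble.*

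*Proof.* In the free ensemble there is one copy of the lattice for each group element $g$. The term $uS$ joins site $i$ of copy $g$ to site $i$ of copy $s_ig$, so the copies form a tree. Cutting a link of type $i$ leaves a branch. Define $\Sigma_i^*$ as $u^2$ times the Green's function of this branch at the cut site. It is causal.

Eliminating the sub-branches by a Schur complement shows that $\Sigma^*$ solves Eq. (3). It also shows that the block of $(\check g^{-1}-uS)^{-1}$ on the root copy equals $\check G[\Sigma^*]$. This gives Eq. (1).

Likewise, the $n$-th iterate of a seed $\Sigma^{(0)}$ is obtained by truncating the branch after $n$ generations and placing $\Sigma^{(0)}$ on the cut sites. Conjugate the truncated operator with $e^{\pm\alpha\,\mathrm{depth}}$. Only $uS$ changes, acquiring an anti-Hermitian part of norm at most $|u|\sinh\alpha=\Gamma/2$. Both diagonal Keldysh blocks still have inverses bounded by $2/\Gamma$, so the triangular inverse is bounded uniformly in $n$.

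Propagation between the first and last generations is thus $O(e^{-\alpha n})$ in either direction. By the resolvent identity, the iterates of $\Sigma^{(0)}$ and $\Sigma^*$ differ by $O(e^{-2\alpha n})$. This proves convergence and uniqueness. ∎

DMFT thus consists precisely in dropping the commutativity of the $s_i$, and we can treat both ensembles together.

## IV. Bulk Spectrum

Superscripts $+$ and $\infty$ refer to the cylinders $y\ge1$ and $y\in\mathbb Z$. We use the following gap condition at a quasienergy $|\mu|\le\Omega/2$.

**(G)** For all $\theta$ and all $u'$ between $0$ and $u$, the operator $K_0^\infty+u'S$ has no spectrum in $(\mu-\delta,\mu+\delta)$.

Let $\Delta$ be the distance from $\mu$ to the noninteracting bulk bands. Since $\|S\|=1$, (G) holds whenever $|U|<2\Delta$, with $\delta=\Delta-|u|$. In DMFT, faithfulness of the trace makes (G) equivalent to a gap in the bulk spectral function at $\Gamma\to0$, in all sidebands, up to the interaction $U$.

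**Lemma 1.** *Assume (G). Let $z=E+i\eta$ with $|E-\mu|\le\delta/2$ and $0<\eta\le1$. Then*

$$\|\chi(G-G^+)\chi\|_1\le CLM\eta^{-2}e^{-cM}. \tag{4}$$

*If also $e^{-cM}\le\eta^2$, then*

$$\|[\chi,G]\|_2\le C\sqrt L,\qquad \|[\chi,G-G^\dagger]\|_2\le C\eta\sqrt L. \tag{5}$$

*Proof.* Write $h=h_0+uS$. We have $\|G^\infty\|\le2/\delta$, and conjugation with $e^{\pm cy}$ changes $K^\infty$ by $O(c)$. Hence $G^\infty$ decays exponentially between sets of rows (the Combes-Thomas argument [14]).

For nested regions with resolvents $G_1,G_2$, and $P_1$ the projector on the smaller region,

$$P_1G_2=G_1+G_1h(1-P_1)G_2,\qquad G_2P_1=G_1+G_2(1-P_1)hG_1 .$$

With $D=(i+\Omega\hat n)^{-1}$, each resolvent also obeys

$$G=D+G(i-z+h)D,\qquad \|D\chi_y\|_2\le C\sqrt L. \tag{6}$$

Equation (6) converts operator-norm bounds into Hilbert-Schmidt bounds, at the cost of including neighbouring rows.

The second nested identity gives $\|\chi_{2M+1}G^+\sum_{y\le M+1}\chi_y\|\le Ce^{-cM}/\eta$. The first gives $\chi(G^+-G)\chi=\chi Gh\,\chi_{2M+1}G^+\chi$. Applying Eq. (6) to both resolvents yields Eq. (4).

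Let $\chi_c$ project on the four central rows. By the first identity, $G\chi_c$ differs from the restriction of $G^\infty\chi_c$ by at most $Ce^{-cM}/\eta\le C\eta$. The same holds at $\bar z$. Thus $\|G\chi_c\|\le C$ and $\|(G-G^\dagger)\chi_c\|\le C\eta$. Equation (6) then gives $\|G[\chi,K]\|_2\le C\sqrt L$, and likewise with the factors reversed or with $G^\dagger$. Equation (5) follows from $[\chi,G]=G[\chi,K]G$. ∎

## V. Edge Spectrum

Here and in Theorem 2 we assume a single noninteracting edge mode at zero quasienergy.

**(H)** Zero lies in a bulk gap. The half-plane Bloch operator $K_0^+(k)$ has eigenvalue zero at exactly one momentum $k_0$. This eigenvalue $\epsilon(k)$ is simple, and $v=\epsilon'(k_0)\neq0$.

We orient $x$ so that $v>0$. Numerical spectra show this situation in both the Haldane and the anomalous regime at $B=2$ [4,10]. Appendix C proves (H) for large $B$.

Let $\varphi$ be the normalized edge mode at $k_0$, let $q(z)$ be the local inverse of $\epsilon(k)$, and put

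$$p_y=\|\chi_y\varphi\|^2,\qquad Z=\|\Pi\varphi\|^2 .$$

For $B\ne0$ we have $Z<1$. Otherwise $\varphi$ would be time independent. Since the functions $J_b(t)$ are linearly independent, each of the three bond operators would annihilate $\varphi$. But the type-2 bond operator is invertible.

The next lemma reduces the interacting edge to a product of transfer operators around the cylinder. It is proved in Appendix A.

**Lemma 2.** *Assume (H). There are $u_0,r>0$ such that the following holds in both ensembles for $|u|\le u_0$ and $0<\eta\le r$. There are $\theta$-independent operators $m_x(\eta)$ and $Z_x(\eta)$, in the algebra of the $s_i$, with*

$$\operatorname{Tr}[\chi\Pi G^+(i\eta)]=t_0(\eta)-\frac iv\sum_x\sum_{l\ge1}e^{-il\theta}\langle Z_x\Theta_x^l\rangle+O(LMe^{-cL}). \tag{7}$$

*Here $t_0$ does not depend on $\theta$, and $\Theta_x=e^{iq(i\eta)L}m_xm_{x-1}\cdots m_{x-L+1}$. Moreover,*

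$$Z_x=Z+O(|u|+\eta+e^{-cM}),\qquad \|\Theta_x^l\|\le2e^{-l\eta L/2v},\qquad m_x(\eta)=m_x(0)+O(|u|\eta).$$

*Any product of consecutive $m_x(0)$ has norm at most 2, and $\Theta_x(0)$ is similar to a unitary.*

For a fixed configuration of immobile fermions, $\Theta_x(0)$ is a pure phase. The interaction then shifts the edge levels without broadening them.

## VI. Charge Pump

With the baths at zero chemical potential, Ref. [4] defines

$$Q(\theta)=\overline{\bar\chi-\chi},\qquad P=\tfrac12\big(\max_\theta Q-\min_\theta Q\big).$$

**Proposition 1.** *For every $U$, in both ensembles, $P\le8N_s/(e^{c\Gamma L}-1)$.*

*Proof.* Continue Eq. (1) to complex $\theta$, writing $G^\dagger=G(E-i\Gamma)$. For $|\operatorname{Im}\theta|\le c\Gamma L$ we have $\|K(\theta)-K(\operatorname{Re}\theta)\|\le\Gamma/2$. Each Hilbert-Schmidt factor therefore grows by at most 2, and Eq. (2) gives $|Q|\le4N_s$ in this strip. The $l$-th Fourier coefficient of $Q$ is then at most $4N_se^{-c\Gamma L|l|}$. Summing over $l\neq0$ proves the claim. ∎

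At fixed $\Gamma$ and aspect ratio, $P$ thus vanishes as $L\to\infty$ in every phase. The informative regime is $\Gamma\sim1/L$.

We first separate the contributions to $Q$. The spectral function of the lower half is $\mathcal A^\downarrow(E)=\frac\Gamma\pi\|G\chi\Pi\|_2^2$, and $\mathcal A^\uparrow$ is defined with $\bar\chi$. Inserting $\chi+\bar\chi=1$ in Eq. (1) gives exactly

$$Q=Q_e+I_\perp/\Gamma,\qquad Q_e=\int dE\,f\,(\mathcal A^\uparrow-\mathcal A^\downarrow), \tag{8}$$

where

$$I_\perp=-2\Gamma\int dE\,f\,\mathcal B,\qquad \mathcal B=\frac\Gamma\pi\big(\|\chi G\bar\chi\Pi\|_2^2-\|\bar\chi G\chi\Pi\|_2^2\big).$$

The quantity $I_\perp$ is the dc photocurrent across the middle of the cylinder. The edge sawtooth is contained in $Q_e$, whose amplitude we call $P_e$. We will see that $I_\perp$ can also be removed by subtracting $Q$ at a higher temperature.

**Theorem 2.** *Assume (H). Let $L\to\infty$ with $M/L$ fixed and*

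$$\frac{\Gamma L}v\to\gamma>0,\qquad \frac{TL}v\to\vartheta\ge0,\qquad \frac{U^2L}{4v^2}\sum_yp_y^2\to\sigma^2 .$$

*Then $Q_e(\theta)$ and $Q(\theta;T)-Q(\theta;T_{\rm ref})$, with $T_{\rm ref}=L^{-1/2}$, both converge uniformly to $2Z\mathcal Q(\theta)$, where*

$$\mathcal Q(\theta)=\sum_{l\ge1}\rho_l\,e^{-l\gamma}\,\frac{\vartheta}{\sinh\pi l\vartheta}\,\sin l\theta . \tag{9}$$

*At $\vartheta=0$ the fraction means $1/\pi l$. In the lattice ensemble $\rho_l=e^{-l^2\sigma^2/2}$. In DMFT, $\psi(\zeta)=\sum_{l\ge1}\rho_l\zeta^l$ is determined by*

$$\zeta=\frac{\psi}{1+\psi}\,e^{\sigma^2(\psi+1/2)}. \tag{10}$$

The first set of moments belongs to a wrapped Gaussian. The second belongs to free unitary Brownian motion [15].

*Proof.* Let $N(\theta)=\int f\mathcal A^\downarrow dE$. The inversion $(x,y)\mapsto(-x,2M+1-y)$ preserves each bond type and both ensembles, and reverses $\theta$. Hence $Q_e(\theta)=N(-\theta)-N(\theta)$. The Matsubara expansion of $f$ gives

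$$N(\theta)=\frac{LM}2+\int d\mathfrak m(\eta)\,\operatorname{Re}\operatorname{Tr}[\chi\Pi G(i\eta)].$$

The measure $\mathfrak m$ has mass $2T$ at each point $\Gamma+(2j+1)\pi T$, $j\ge0$. At $T=0$ it is $d\eta/\pi$ on $\eta>\Gamma$.

For $\eta>r$, the resolvent identity bounds $G(i\eta;\theta)-G(i\eta;0)$ by $C/\eta^2$ in a strip $|\operatorname{Im}\theta|\le cL$. As in Proposition 1, this range contributes $O(N_se^{-cL})$ to $Q_e$. For $\eta\le r$ we use Eqs. (4) and (7). This yields, for any fixed $|u|\le u_0$,

$$Q_e=\frac2v\sum_{l\ge1}\sin l\theta\int_{\eta\le r}d\mathfrak m\sum_x\operatorname{Re}\langle Z_x\Theta_x^l\rangle+O\big(LM(e^{-cL}+\Gamma^{-2}e^{-cM})\big). \tag{11}$$

Put $\hat\eta=\eta L/v$. Appendix B proves that $\langle\Theta_x^l\rangle\to\rho_le^{-l\hat\eta}$, uniformly in $x$ and for bounded $\hat\eta$. Lemma 2 gives $Z_x\to Z$ and the dominating bound $Ce^{-l\hat\eta/2}$. Finally,

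$$\frac Lv\int d\mathfrak m\,e^{-l\hat\eta}=e^{-l\Gamma L/v}\,\frac{TL/v}{\sinh(\pi lTL/v)} .$$

Dominated convergence gives Eq. (9). The same domination shows that $Q_e\to0$ at $T_{\rm ref}$, because $T_{\rm ref}L\to\infty$.

It remains to compare the photocurrents. The two Fermi functions differ by at most $e^{-|E|/T_{\rm ref}}$. Equation (5) gives $|\mathcal B|\le C\Gamma L$ for $|E|\le\delta/2$, and Eq. (2) gives $\int|\mathcal B|\,dE\le N_s$. The two values of $I_\perp/\Gamma$ therefore differ by at most

$$C\big(\Gamma LT_{\rm ref}+N_se^{-\delta/2T_{\rm ref}}\big)\to0 .\qquad∎$$

**Corollary.** *At $\vartheta=0$, the limiting DMFT pumped charge is*

$$\boxed{P_e=\frac{2Z}\pi\arcsin e^{-\gamma-\sigma^2/2}.} \tag{12}$$

*Taking $\gamma\to0$ and then $\sigma\to0$,*

$$1-\frac{P_e}Z\sim\frac{2\sigma}\pi\quad\text{(DMFT)},\qquad 1-\frac{P_e}Z\sim\frac\sigma\pi\sqrt{2\ln(1/\sigma)}\quad\text{(lattice)}. \tag{13}$$

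*Proof.* The $\rho_l$ are moments of a probability measure on the circle. Hence $\psi$ is analytic in the unit disc, with $\operatorname{Re}\psi>-1/2$, and Eq. (10) holds there. Integrating $\psi\,d\ln\zeta$ with Eq. (10) gives

$$\pi\mathcal Q=\operatorname{Im}\big[\ln(1+\psi)+\sigma^2\psi^2/2\big],\qquad \zeta=e^{-\gamma+i\theta}.$$

Since $\pi\mathcal Q'=\operatorname{Re}\psi$, every extremum has $\psi=i\tan\beta$ with $|\beta|<\pi/2$. There $\pi\mathcal Q=\beta$. The modulus of Eq. (10) gives $|\sin\beta|=e^{-\gamma-\sigma^2/2}$. As $\mathcal Q$ is odd, Eq. (12) follows, and with it the first relation in Eq. (13).

In the lattice ensemble at $\gamma\to0$, let $\phi\in(-\pi,\pi]$ be the wrapped Gaussian. Its density decreases with $|\phi|$. On $[0,\pi]$ we therefore have $2\mathcal Q(\theta)=\Pr(|\phi|\le\theta)-\theta/\pi\ge0$, and

$$1-P_e/Z=\min_{0\le\theta\le\pi}\big[\theta/\pi+\Pr(|\phi|>\theta)\big].$$

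At $\theta_*=\sigma\sqrt{2\ln(1/\sigma)}$ the probability is at most $\sigma$. For $\theta\le(1-\varepsilon)\theta_*$ it is at least $\sigma^{(1-\varepsilon)^2+o(1)}\gg\theta_*$. The minimum is thus asymptotic to $\theta_*/\pi$. ∎

Three separate effects reduce $P_e$ at zero temperature. The drive supplies the factor $Z<1$, even without interaction or damping. The bath acts through $\gamma$. The interaction acts through $\sigma\propto|U|\sqrt L$, and so suppresses $P_e$ far below any bulk gap closing when $L$ is large. By Eq. (13), DMFT underestimates the initial decrease by a factor that diverges as $\sigma\to0$.

## VII. Quantized Pumping

Laughlin's argument [16] counts the transferred charge through the work $\int_0^{2\pi}I\,d\theta$ done against a bias $V$, where $I=\overline{K'}$ is the circulating current. We apply this definition to the steady state.

Set the baths of the upper half to chemical potential $\mu+n\Omega$, and those of the lower half to $\mu+n\Omega+V$. Call the resulting current $I_n$. Following the sideband sum of Refs. [12,13], define

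$$\nu(\mu)=\sum_{n\in\mathbb Z}\frac{\partial}{\partial V}\int_0^{2\pi}I_n(\theta,V)\,d\theta\,\Big|_{V=0}.$$

Let $W$ be the net number of eigenvalue branches of $K_0^+(k)$ crossing $\mu$ upwards. Up to orientation, this is the noninteracting winding number [2].

**Theorem 3.** *Assume (G), for example $|U|<2\Delta$, and let $M\ge C\ln(2/\Gamma)$. Then, for every circumference $L$,*

$$\boxed{|\nu(\mu)-W|\le C\big(\Gamma+M\Gamma^{-1}e^{-\delta/2T}\big).} \tag{14}$$

*This holds in DMFT, and in the lattice model for any distribution of the immobile fermions. Hypothesis (H) is not needed.*

*Proof.* Shifting $E$ by $\Omega$ shifts the photon index by one. The sum over $n$ therefore removes $\Pi$ from Eq. (1):

$$\nu=\int dE\,[-f'(E-\mu)]\,\nu_0(E),\qquad \nu_0=\frac\Gamma\pi\int d\theta\,\operatorname{Tr}[K'G\chi G^\dagger].$$

The function $\nu_0$ is $\Omega$-periodic, and Eq. (6) bounds it by $CM/\Gamma$. Energies with $|E-\mu|>\delta/2$ thus give the thermal term in Eq. (14). It remains to prove $\nu_0=W+O(\Gamma)$ for $|E-\mu|\le\delta/2$.

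For $G=G(E+i\eta)$ with $\Gamma/M\le\eta\le\Gamma$, define

$$\tilde\nu(u,\eta)=\frac\eta\pi\int d\theta\,\operatorname{Tr}[\chi K'GG^\dagger]=-\frac1\pi\int d\theta\,\operatorname{Tr}[\chi K'\operatorname{Im}G].$$

Put $A=\chi G\bar\chi$ and $A'=\bar\chi G\chi$. The condition on $M$ makes Eq. (5) applicable, so

$$\|A\|_2,\ \|A'\|_2\le C\sqrt L,\qquad \|A'-A^\dagger\|_2\le C\eta\sqrt L. \tag{15}$$

At $\eta=\Gamma$,

$$\nu_0-\tilde\nu=\frac\Gamma\pi\int d\theta\,\operatorname{Tr}\big[K'(A'A'^\dagger-AA^\dagger)\big]=O(\Gamma),$$

where we used $\|K'\|\le C/L$.

Next we vary $u$ and $\eta$. For $X=S$ or $X=1$, let $\Xi_X=\int d\theta\operatorname{Tr}[\chi K'GXG]$. Then

$$\partial_u\tilde\nu=-\operatorname{Im}\Xi_S/\pi,\qquad \partial_\eta\tilde\nu=\operatorname{Re}\Xi_1/\pi .$$

Gauge equivalence of $\theta=0$ and $\theta=2\pi$ gives

$$\int d\theta\,\operatorname{Tr}[\chi XGK'G]=\operatorname{Tr}\big[\chi X\,(G|_{2\pi}-G|_0)\big]=0 .$$

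Subtracting this from $\Xi_X$ cancels the terms confined to the lower half:

$$\Xi_X=\int d\theta\,\operatorname{Tr}\big[K'AXA'-K'A'XA\big].$$

Equation (15) gives $|\Xi_X|\le C$. The right-hand side becomes real when $A'$ is replaced by $A^\dagger$, so also $|\operatorname{Im}\Xi_X|\le C\eta$. Integrating first in $u$ and then in $\eta$, we obtain

$$\tilde\nu(u,\Gamma)=\tilde\nu(0,\eta_0)+O(\Gamma),\qquad \eta_0=\Gamma/M .$$

At $u=0$, Eq. (4) lets us replace $G$ by $G^+$ with error $O(\Gamma)$. The flux integral and the momentum sum then combine to

$$\int_0^{2\pi}dk\,\operatorname{Tr}\big[\chi\,\partial_kK_0^+\;\mathcal L(K_0^+(k))\big],\qquad \mathcal L(\lambda)=\frac{\eta_0/\pi}{(E-\lambda)^2+\eta_0^2}.$$

Outside the window $|\lambda-\mu|\le3\delta/4$ we have $\mathcal L\le C\eta_0/(1+\lambda^2)$. By Eq. (6), that part contributes $O(\eta_0M)=O(\Gamma)$.

Inside the window the spectrum consists of finitely many branches $\epsilon_j(k)$, exponentially localized at the edge. Dropping $\chi$ costs $O(e^{-cM}/\eta_0)$. The Hellmann-Feynman formula leaves

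$$\sum_j\int dk\,\epsilon_j'\,\mathcal L(\epsilon_j)=W\int_{\rm window}\mathcal L\,d\lambda=W+O(\eta_0).\qquad∎$$

In the limit of Theorem 2 the error in Eq. (14) vanishes for every $\sigma$, while $P_e$ becomes arbitrarily small at large $\sigma$. The decay of $P_e$ therefore does not signal a loss of topology. The value $\nu(\Omega/2)$ also distinguishes the anomalous phase, where $|W|=1$, from the Haldane phase, where $W=0$.

## VIII. Conclusion

The driven Falicov-Kimball model has a quantized Laughlin pump for as long as the bulk gap stays open. This remains true in DMFT, despite the broadened edge modes. The edge part of the density-based pump obeys a finite-size law in $U^2L$, given by Eqs. (9) and (12).

Theorem 2 is asymptotic, and we do not claim that an $8\times16$ lattice is in its regime. It determines $Q$ after the photocurrent in Eq. (8) is removed, and we have not evaluated that current. At $B=2$, the noninteracting gaps and hypothesis (H) rest on published numerics. The dissipation rate, and the Hubbard model with two mobile species, remain for future work.

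## Appendix A: Edge Transfer Operator

We prove Lemma 2. All estimates use only $\|S\|=1$, so they apply to both ensembles.

**1. Removing the edge pole.** Continue the edge mode analytically in $k$. Put $a(z)=\varphi(q)/\sqrt{\epsilon'(q)}$ and $a^\sharp(z)=a(\bar z)^\dagger$, with $q=q(z)$. Define $R$ by

$$(z-K_0^+(k))^{-1}=R(k,z)-i\,a\,(1-e^{i(q-k)})^{-1}a^\sharp .$$

The residues at $k=q$ cancel. By (H) and compactness, $R$ is analytic, periodic and bounded for $|z|\le2r$ and $|\operatorname{Im}k|\le4\kappa$, for some $r,\kappa>0$. We decrease $r$ so that $|\operatorname{Im}q|\le\kappa/2$.

Let $\mathsf T=e^{-ik}$ be the translation along $x$, with $\mathsf T^L=e^{-i\theta}$. Consider series $X=\sum_dX_d\mathsf T^d$ whose coefficients are diagonal in $x$ and independent of $\theta$. The norm $\|X\|_{(\lambda)}=\sum_de^{\lambda|d|}\|X_d\|$ is submultiplicative, and $\|R\|_{(3\kappa)}\le C$. For small $u$ set

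$$t=uS(1-uRS)^{-1},\qquad w=a^\sharp ta,\qquad Y=e^{iq}\mathsf T .$$

Then $\|w\|_{(3\kappa)}\le C|u|$. Solving the Dyson equation gives

$$G^+=(1-uRS)^{-1}\big[R-ia\,(1-Y+iw)^{-1}a^\sharp(1-uSR)^{-1}\big]. \tag{A1}$$

Steps 2 and 3 show that the middle inverse exists at $z=i\eta$.

**2. Factorization.** We use a division argument of Weierstrass type. Let $m$ be diagonal in $x$, with $\|m^{\pm1}\|\le e^{\kappa/2}$, and put $\tilde Y=mY$. The operator $\tilde Y^d-1$ equals a signed sum of $|d|$ powers of $\tilde Y$, multiplied by $1-\tilde Y$. Hence every series can be written as

$$X=X^{[m]}+X'(1-\tilde Y),\qquad X^{[m]}=\sum_dX_d\mathsf T^d\tilde Y^{-d}. \tag{A2}$$

The remainder $X^{[m]}$ is diagonal in $x$. For $\lambda\ge\kappa$,

$$\|X'\|_{(\lambda)}\le\sum_d|d|e^{\lambda|d|}\|X_d\|\le C\|X\|_{(\lambda+\kappa)}.$$

Telescoping the products shows that $X^{[m]}$ is Lipschitz in $m^{-1}$, with constant $C\|X\|_{(2\kappa)}$.

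For small $u_0$, the equation

$$m^{-1}=1+iw^{[m]} \tag{A3}$$

is therefore a contraction near $1$. Its solution is analytic in $z$ and equals $1+O(u)$. Cauchy's estimate gives $m(\eta)-m(0)=O(|u|\eta)$ at $z=i\eta$. Using $Y=m^{-1}-m^{-1}(1-\tilde Y)$ and Eq. (A2), we obtain

$$1-Y+iw=\mathsf D\,(1-\tilde Y),\qquad \mathsf D=m^{-1}+iw'. \tag{A4}$$

Since $\|\mathsf D-1\|_{(2\kappa)}\le C|u|$, the factor $\mathsf D$ is invertible.

**3. Current conservation.** At $z=0$ we have $R-R^\dagger=iaa^\dagger$. Together with $t-t^\dagger=t^\dagger(R-R^\dagger)t$, this gives $w-w^\dagger=iw^\dagger w$. Thus $\mathsf V=1+iw$ satisfies $\mathsf V^\dagger\mathsf V=1$.

Extend all coefficients periodically to $x\in\mathbb Z$. Define $\Phi_0=1$ and $\Phi_x=e^{ik_0}m_x\Phi_{x-1}$. By Eq. (A4), $\mathsf V\Phi=Y\Phi$. Let $P_{>x}$ project on positions beyond $x$, and put

$$\mathcal J_x=\Phi^\dagger(\mathsf V^\dagger P_{>x}\mathsf V-P_{>x})\Phi=\Phi^\dagger\mathsf V^\dagger[P_{>x},\mathsf V]\Phi .$$

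The kernel in this expression is bounded by $C|u|e^{-3\kappa(|x'-x|+|x''-x|)}$, while $\|\Phi_{x'}\Phi_x^{-1}\|\le e^{\kappa|x'-x|/2}$. The sum therefore converges, and

$$\Phi_x^\dagger\Phi_x-\mathcal J_x=\Phi_x^\dagger\Lambda_x\Phi_x,$$

with $\Lambda_x=1+O(u)$ Hermitian and $L$-periodic. From $\mathsf V\Phi=Y\Phi$ we get

$$\mathcal J_{x-1}-\mathcal J_x=\Phi_{x-1}^\dagger\Phi_{x-1}-\Phi_x^\dagger\Phi_x .$$

Hence $\Phi_x^\dagger\Lambda_x\Phi_x$ is constant in $x$, and $\Lambda_x^{1/2}m_x(0)\Lambda_{x-1}^{-1/2}$ is unitary. This proves the assertions at $\eta=0$.

For $\eta>0$, the same conjugated factor has norm at most $1+C|u|\eta$. Also $|e^{iq(i\eta)}|\le e^{-3\eta/4v}$ for small $r$. Decreasing $u_0$, we find $\|\tilde Y^j\|\le2e^{-j\eta/2v}$ for $j\geq0$. So $1-\tilde Y$ is invertible, and $\tilde Y^L=e^{-i\theta}\Theta$ gives the bound on $\Theta_x^l$.

**4. The trace.** Insert Eq. (A4) in Eq. (A1). By cyclicity, the pole term contributes $-i\operatorname{Tr}[X(1-\tilde Y)^{-1}]$ to $\operatorname{Tr}[\chi\Pi G^+]$, where

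$$X=\mathsf D^{-1}a^\sharp(1-uSR)^{-1}\chi\Pi(1-uRS)^{-1}a=Z/v+O(|u|+\eta+e^{-cM})$$

in the norm $\|\cdot\|_{(2\kappa)}$. Apply Eq. (A2) to $X$ and set $Z_x=vX^{[m]}_x$. The part of $(1-\tilde Y)^{-1}$ that is diagonal in $x$ is $\sum_{l\ge0}e^{-il\theta}\Theta^l$. This gives the sum in Eq. (7).

The remaining terms are traces of series with bounded norm $\|\cdot\|_{(\kappa)}$, over at most $LM$ states. Only powers $d\in L\mathbb Z$ contribute, so their flux dependence is $O(LMe^{-\kappa L})$. ∎

## Appendix B: Limit of the Transfer Product

Let $u=O(L^{-1/2})$ and $\eta=O(1/L)$.

**1. Symmetry.** Let $\mathcal C$ be complex conjugation in the time representation, multiplied by $(-1)^y$. Then $\mathcal CK_0^+(k)\mathcal C^{-1}=-K_0^+(-k)$. By (H), $k_0\in\{0,\pi\}$ and $\mathcal C\varphi$ is a phase times $\varphi$. As $L$ is even, $e^{ik_0L}=1$. Lemma 2 then gives

$$\Theta_x(\eta)=e^{-\hat\eta}\Theta_x(0)+O(L^{-1/2}),$$

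so it suffices to consider $\eta=0$.

Write $R=R^h+\frac i2aa^\dagger$, where

$$R^h(k)=-K_0^+(k)^{-1}-\tfrac12\cot\tfrac{k_0-k}2\,aa^\dagger$$

is Hermitian. Expanding Eq. (A3) to second order gives

$$m_x=e^{-iu\xi_x}-iu^2\beta_x+O(u^3),$$

$$\xi_x=\frac1v\sum_yp_ys_{x,y},\qquad \beta_x=\sum_{d,y,y'}\beta_{dyy'}\,s_{x,y}s_{x-d,y'} .$$

The coefficients $\beta_{dyy'}=e^{-ik_0d}a^\dagger\chi_yR^h_d\chi_{y'}a$ are absolutely summable, because $R_d^h$ and $\chi_ya$ decay exponentially.

The relation $\mathcal CR^h(k)\mathcal C^{-1}=-R^h(-k)$ makes the real number $\beta_{0yy}$ equal to its negative, so it vanishes. Apart from exponentially small terms with $d\in L\mathbb Z\setminus\{0\}$, only products of two distinct generators remain in $\beta_x$.

**2. The $\beta_x$ are negligible.** Put $|X|_2=\langle X^\dagger X\rangle^{1/2}$. Distinct group elements are orthonormal in both ensembles. For fixed $(d,y,y')$, each product of two distinct generators occurs for at most two values of $x$. Thus $|\sum_x\beta_x|_2\le C\sqrt\ell$ over any block of $\ell$ consecutive positions.

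Divide the ring into blocks of length at most $\ell=\lfloor L^{1/3}\rfloor$. Within a block,

$$\prod m_x-\prod e^{-iu\xi_x}=-iu^2\sum\beta_x+O(\ell^2L^{-3/2}).$$

Partial products have norm at most 2, and $|X_1X_2X_3|_2\le\|X_1\|\,|X_2|_2\,\|X_3\|$. Telescoping over the blocks gives

$$\Big|\Theta_x(0)-\prod e^{-iu\xi_{x'}}\Big|_2\le C\,\frac L\ell\Big(\frac{\sqrt\ell}L+\frac{\ell^2}{L^{3/2}}\Big)=O(L^{-1/6}).$$

The two products therefore have the same limiting moments.

**3. The limit laws.** A single factor has moments

$$\langle e^{-ilu\xi_x}\rangle=1-l^2\sigma^2/2L+o(1/L).$$

In the lattice ensemble the factors are independent and commute. Hence $\rho_l=e^{-l^2\sigma^2/2}$.

In the free ensemble they involve disjoint sets of generators and are freely independent. For an element with nonzero mean, let $\zeta(\psi)$ be the inverse of its moment series $\psi(\zeta)$. Voiculescu's theorem [17] states that the formal series $(1+\psi)\zeta(\psi)/\psi$ is multiplicative for products of freely independent elements.

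For one factor,

$$\psi=\frac\zeta{1-\zeta}-\frac{\sigma^2}{2L}\,\frac{\zeta(1+\zeta)}{(1-\zeta)^3}+o(1/L)$$

coefficient by coefficient. Inversion gives $(1+\psi)\zeta/\psi=1+\sigma^2(\psi+\frac12)/L+o(1/L)$. The $L$-th power of this series tends to $e^{\sigma^2(\psi+1/2)}$, which is Eq. (10). ∎

## Appendix C: Pulsed Limit

Take $\Omega=4I_0(B)$, with $I_0$ the modified Bessel function, so that each $J_b$ has area $\pi/2$ per period. As $B\to\infty$ the three pulses separate. The one-period propagator converges, uniformly for $k$ in a complex strip, to three successive swaps on bond types $1,3,2$. Each swap carries a factor $i$. This is the step drive of Ref. [1].

A particle starting in a row $y\ge2$ returns after two periods with phase $i^6=-1$. These states have Floquet eigenvalues $\pm i$. A particle in row 1 follows $(x,1)\to(x-1,2)\to(x-1,1)$, giving the eigenvalue $-e^{ik}$.

There is thus exactly one simple, transversal crossing of zero quasienergy, at $k_0=\pi$. Such a crossing persists under small analytic perturbations, so (H) holds for all large $B$.

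In the limit, the edge mode spends two thirds of each period in row 1 and one third in row 2. Hence

$$|v|=1/\tau,\qquad Z=\sum_yp_y^2=5/9,\qquad \Delta=\Omega/4 .$$

Equation (12) becomes

$$P_e=\frac{10}{9\pi}\arcsin\exp\Big[-L\Big(\Gamma\tau+\frac5{72}U^2\tau^2\Big)\Big].$$

For the same drive, Theorem 3 applies to any fixed $|U|/\Omega<1/2$ once $B$ is large enough.
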